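\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theoremN}{Theorem N}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}

\title{Unitary Lam\'e equations and the number of\\ spherical metrics on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The values of the accessory parameter at which the Lam\'e equation has unitary monodromy are counted, when the degree parameter $\ell$ is large and $\theta=2\ell+1$ is not an integer. They correspond to the spherical metrics on a torus with one cone point of angle $2\pi\theta$, or equivalently to the solutions of a singular mean field equation. For $2n-1<\theta<2n+1$ their signed count is known to be $n$. It is shown that on every non-rectangular torus their actual number is $O(n)$, and is $n+O(1)$ unless $\theta$ approaches $2n-1$ from above. In that limit the error is at most logarithmic in the distance. The proof uses coordinates in which unitarity becomes an elementary condition, together with a positivity property of these coordinates as functions of the accessory parameter.

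\medskip\noindent
\textbf{Keywords:} Lam\'e equation, unitary monodromy, band structure, spherical metric, mean field equation, grafting
\end{abstract}

\section{Introduction}

\subsection{Background}

On the torus $E_\tau=\C/(\mathbb Z+\tau\mathbb Z)$, the Lam\'e equation reads
\begin{equation}\label{lame}
\Psi''=\bigl[\ell(\ell+1)\wp(z;\tau)+B\bigr]\Psi .
\end{equation}
We take $\ell>0$ and put $\theta=2\ell+1$. Each period of the torus has its own band structure, namely the set of $B\in\C$ for which the Floquet multipliers along that period have unit modulus. A value of $B$ is called \emph{unitary} if the monodromy group is conjugate to a subgroup of $SU(2)$. Such a value lies in a band for all periods at once.

Unitary values have a geometric meaning. If $B$ is unitary, a suitable ratio $f$ of two solutions pulls the round metric back to a metric of curvature $1$ on $E_\tau$, with a single cone point of angle $2\pi\theta$. The function $u=\log[8|f'|^2/(1+|f|^2)^2]$ then solves the mean field equation
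\begin{equation}\label{mfe}
\Delta u+e^u=8\pi\ell\,\delta_0\quad\text{on }E_\tau .
\end{equation}
When $\theta\notin\mathbb Z$, the unitary values, the metrics and the solutions of \eqref{mfe} correspond bijectively. Their number will be written $\N(\tau,\theta)$.

At integer $\theta$ the Lam\'e equation has an algebraic theory, and the count is well understood. If $\theta=2n$, the unitary values are the roots of the Brioschi--Halphen polynomial, of degree $n$ (Chai et al.\ 2015). If $\theta$ is odd, the equation is finite-band. Its solutions are parametrized by a hyperelliptic curve, whose degeneracies were studied by Maier (2008) and Eremenko et al.\ (2022). In this case Lin \& Wang (2010) proved that \eqref{mfe} has at most one family of solutions for $\ell=1$. Chen \& Lin (2026) have extended this to a bound of $\ell$ families for every integer $\ell$.

For other $\theta$ there is no spectral polynomial, and much less is known. Define the integer $n$ by
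\[
2n-1<\theta<2n+1 .
\]
The Leray--Schauder degree of \eqref{mfe} is $n$ (Chen \& Lin 2015), and $\N$ is finite (Eremenko 2020). The topology of the space of all such metrics, with $\tau$ varying, was determined by Eremenko et al.\ (2023). Chen \& Zhang (2026) recently proved that $\N=n$ on every \emph{rectangular} torus. This equality fails on other tori: some carry four solutions when $\theta$ is slightly larger than $3$, although the degree is $2$ (see the discussion in that paper). The degree is only a signed count, and it puts no limit on the number of cancelling pairs. We know of no published upper bound for $\N$ on a non-rectangular torus when $\theta$ is large.

\subsection{Overview of results}

Put
\[
\eps=\min\{1,\ \theta-(2n-1)\}.
\]
Our main result is Theorem~N in \S\,6. \emph{On any non-rectangular torus, and for all sufficiently large non-integer $\theta$,}
\[
|\N(\tau,\theta)-n|\le C\min\{n,\ \log(3/\eps)\},
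\]
\emph{where $C$ is locally uniform in $\tau$.} With the theorem of Chen \& Zhang, this determines the growth of $\N$ on every torus. The count is at most linear in the angle. It differs from the degree by a bounded amount throughout $2n<\theta<2n+1$, and more generally whenever $\eps$ is bounded below. The error term cannot be omitted.

The proof begins by assembling a Lam\'e equation from two ideal hyperbolic triangles and three flat strips. The strips are described by complex numbers $Z_j=s_j+ih_j$, with $\sum Z_j=i\pi\theta$. In these coordinates the unitary equations form an elementary real surface, periodic in the heights $h_j$. The equations on a fixed torus form a complex curve, which is not elementary. However, its slope lies in a fixed half-plane, so the Schwarz lemma controls it. The problem is to count the intersections of the curve with the surface. We show that every intersection with large $\max|s_j|$ is transverse and positive. The others are confined to a few unit cells, and each cell contains boundedly many.

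Several ingredients come from earlier work. The decomposition is Thurston's grafting description of projective structures (Kulkarni \& Pinkall 1994; for poles, Gupta \& Mj 2021). The $e^{Z_j}$ are the cross-ratio coordinates of Fock \& Goncharov (2006). The energy identity in \S\,2 is modelled on the infinitesimal rigidity arguments of Scannell \& Wolf (2002) and Dumas \& Wolf (2008). The numbers $(h_j+h_k)/2$ are the angles of the spherical triangles used by Eremenko et al.\ (2023).

The coordinates are introduced in \S\,2, and the unitary surface is computed in \S\,3. Intersections with large $\max|s_j|$ are treated in \S\,4, and local counts are made in \S\,5. Theorem~N is proved in \S\,6, and \S\,7 lists what remains open.

Throughout, $\theta\notin\mathbb Z$ and indices are taken modulo $3$. The letters $c,C$ denote positive constants that may change from line to line and never depend on $\theta$.

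\section{Strip coordinates for the Lam\'e equation}

\subsection{Triangles and strips}

Let $T$ be an ideal hyperbolic triangle with vertices $P_1,P_2,P_3$, numbered clockwise. For each $j$ there is a projective coordinate $e^w$, $w=x+iy$, in which the hyperbolic plane is the right half-plane and
\[
(P_j,P_{j+1},P_{j+2})=(-i,0,\infty).
\]
The side opposite $P_j$, called side $j$, is the real $w$-axis. The triangle lies below it and carries the metric $|dw|/\cos y$.

\begin{definition}
Let $\T$ be the tube consisting of all $Z=(Z_1,Z_2,Z_3)$, $Z_j=s_j+ih_j$, with $\sum Z_j=i\pi\theta$ and $h_j>0$. For $Z\in\overline\T$, attach to side $j$ of $T$ the strip $0\le y\le h_j$, with projective chart $e^w$. Attach a second copy $T'$ of $T$ along the three upper edges, by the maps $w\mapsto Z_j-w$. The resulting punctured torus is denoted $S(Z)$. We write
\[
L=\max_j|s_j|,\qquad h_{\min}=\min_j h_j .
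\]
\end{definition}

We give $S(Z)$ the conformal metric that is hyperbolic on the triangles and is $|dw|$ on the strips. Near the puncture, horocycles in the triangles and vertical segments in the strips join to form closed curves, because $\sum s_j=0$. Label these curves by arclength $t$ along the strips. For a suitable $t_0$, the curves with $t\ge t_0$ foliate a neighborhood of the puncture whose complement meets each strip in a piece of length $O(1+L)$.

The holonomy around the puncture has multiplier $e^{2\pi i\theta}\ne1$, and the developing map $f$ turns through the angle $2\pi\theta$. So $f=z^\theta$ in a suitable local coordinate. In the flat coordinate of the torus, the Schwarzian derivative of $f$ is therefore $-2[\ell(\ell+1)\wp+B]$ for some $B$. Thus $S(Z)$ is a Lam\'e equation. The maps $w\mapsto Z_j-w$ make up its involution $z\mapsto-z$.

A labelled ideal triangulation of the punctured torus fixes a marking, and hence a map $G:\overline\T\to\HH\times\C$, $Z\mapsto(\tau,B)$. This map is continuous: the charts on $t\le t_0$ vary continuously, and the rest of the surface is a disc with the standard chart $z^\theta$. We write $\tau(Z)$ for the first component of $G$, computed with a fixed triangulation.

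The numbers $e^{Z_j}$ are cross-ratios of limits of $f$ at lattice points. These limits are determined by the Frobenius solution $z^{\ell+1}(1+\cdots)$, and depend holomorphically on $(\tau,B)$. So $G$ has a holomorphic local left inverse. By invariance of domain, $G$ is locally biholomorphic on $\T$.

On the wall $h_2=0$ the two triangles form an ideal quadrilateral, which can be cut along its other diagonal. A computation of cross-ratios shows that this \emph{flip} gives the coordinates $(Z_1',Z_3',Z_2')$, in this cyclic order, where
\begin{equation}\label{flip}
Z_1'=Z_1-2\log(1+e^{-Z_2}),\qquad Z_2'=-Z_2,\qquad Z_3'=Z_3+2\log(1+e^{Z_2}).
\end{equation}
Provided $h_1,h_3>0$, these formulas continue $G$ across the wall. The continuation is locally biholomorphic, by the same argument. The form $dZ_1\wedge dZ_2$ is unchanged by flips and by cyclic relabelling.

Let $\M\subset\HH\times\C$ be the set of pairs $(\tau,B)$ with $B$ unitary.

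\begin{proposition}\label{thurston}
Every point of $\M$ equals $G(Z)$ for some triangulation and some $Z\in\overline\T$ with at most one vanishing height. These data are unique up to cyclic relabelling and, if a height vanishes, up to a flip.
\end{proposition}

\begin{proof}
The universal cover of the punctured torus is partitioned by the hyperbolic convex hulls of the ideal boundary points of its maximal round discs (Kulkarni \& Pinkall 1994). For $S(Z)$ these hulls are the triangles (or the quadrilateral) and the horizontal lines in the strips. This gives uniqueness.

For a spherical metric, the discs in question are the immersed metric balls that touch the cone point in at least two ways. Their radii are less than $\pi$, and their centres form the Voronoi graph. This graph has either two trivalent vertices joined by three edges, or one vertex with two loops (Mondello \& Panov 2019; Eremenko et al.\ 2023). A vertex contributes an ideal triangle or quadrilateral. Along an edge, the boundary circles pass through two fixed points, so the hulls sweep out a strip. The cone angle gives $\sum Z_j=i\pi\theta$.
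\end{proof}

\subsection{Dependence on the accessory parameter}

Let $b_j=\partial Z_j/\partial B$, the derivative being taken at fixed $\tau$. Then $\sum b_j=0$, and $b$ is tangent to the level curves of $\tau$. Put
\[
\sigma=\frac{\Im(\bar b_1b_2)}{|b_1|^2+|b_2|^2}.
\]

\begin{proposition}\label{positive}
$\sigma>0$ throughout $\T$.
\end{proposition}

\begin{proof}
Vary $B$ at unit speed with $\tau$ fixed, and denote derivatives by a dot. Normalize $f$ so that the images of the vertices of $T$ do not move. Then $V=(\dot f/f')\,\partial_z$ is a holomorphic vector field on $T$ and on the strips. On strip $j$ write it as $V(w)\partial_w$, and put $v=\Im V(w)$. The field $\widetilde V$ defined in the same way from $T'$ satisfies
\[
\widetilde V(w)=V(w)-\dot Z_j=-V(Z_j-w).
\]
The second equality comes from the involution.

Near a vertex, $f$ is a M\"obius transform of $z^\theta(1+O(z^2))$. Hence $V(w)$ tends exponentially fast to $\alpha_{j+1}$ as $x\to-\infty$, and to $-\alpha_{j+2}$ as $x\to+\infty$. Here $\alpha_k$ is the logarithmic derivative of the leading coefficient of $f$ at $P_k$. It follows that $\dot Z_j=\alpha_{j+1}-\alpha_{j+2}$.

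Let $\varphi$ be the first variation of the logarithmic length element, under $V$ on $T$ and on the strips, and under $\widetilde V$ on $T'$. On a strip $\varphi=\Re V'=v_y$, which is harmonic. On the triangles $\Delta\varphi=2\varphi$ in the hyperbolic metric. Next to the lower and upper edges of strip $j$, its values on the triangles are respectively
\[
v_y+v\tan y,\qquad v_y+(v-\dot h_j)\tan(y-h_j).
\]
So $\varphi$ is continuous, and its normal derivative jumps by $v$ and by $v-\dot h_j$.

Apply Green's formula to $\varphi$ on all five pieces, and to $v$ on the strips. There is no contribution from the puncture, because $\varphi$ and $\nabla v$ tend to zero there while $v$ and $\nabla\varphi$ stay bounded. The result is
\begin{align*}
\int_{S(Z)}|\nabla\varphi|^2+2\int_{T\cup T'}\varphi^2+\int_{\rm strips}|\nabla v|^2
&=\sum_j\dot h_j\int_{y=h_j}v_y\,dx\\
&=-\sum_j\dot h_j\Re(\alpha_{j+1}+\alpha_{j+2})\\
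&=\dot s_1\dot h_2-\dot h_1\dot s_2=\Im(\bar b_1b_2).
\end{align*}

Suppose this vanishes. Then $V$ is a Killing field on $T$ whose normal component is constant along each side. The normal component of a Killing field along a geodesic has the form $ae^x+a'e^{-x}$, so it must be zero. A Killing field tangent to three distinct geodesics vanishes. Thus $\dot f=0$, which is impossible because the Schwarzian derivative varies.
\end{proof}

At the centre $Z^0=(i\pi\theta/3)(1,1,1)$ of the tube, cyclic relabelling is a symmetry. So $S(Z^0)$ is the hexagonal torus, and $b$ is an eigenvector of the cyclic shift. This gives $b_2/b_1=e^{2\pi i/3}$.

\begin{corollary}\label{schwarz}
For $Z\in\T$, the points $\tau(Z)$ and $b_2/b_1$ of $\HH$ lie within hyperbolic distance $\log(\theta/h_{\min})+2L/\theta+C$ of their values at $Z^0$. In particular,
\[
\sigma\ge c\,(h_{\min}/\theta)\,e^{-2L/\theta}.
\]
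\end{corollary}

\begin{proof}
Write $Z^0=ih^0$. The tube contains $Z^0+\zeta s/L$ for $|\Im\zeta|<\pi\theta/3$. It also contains $Z^0+s+\zeta(h-h^0)$ for $-\frac12<\Im\zeta<1+3h_{\min}/(\pi\theta)$. Apply the Schwarz--Pick lemma on these two strips in turn. Finally, $1/(2\sigma)$ is the hyperbolic cosine of the distance from $b_2/b_1$ to $i$.
\end{proof}

\subsection{Large angles}

The next lemma is the only place where rectangular tori have to be excluded.

\begin{lemma}\label{large}
\begin{enumerate}
\item[(i)] Let $K$ be a compact subset of elliptic moduli space containing no rectangular torus. There is $\delta>0$ with the following property for all large $\theta$: if $Z\in\overline\T$, $S(Z)\in K$ and $L\le\delta\theta$, then $h_{\min}\ge\delta\theta$.
\item[(ii)] If $h_2,h_3\ge c\theta$ and $L\le C\theta$, then $\tau(Z)$ lies in a compact subset of $\HH$ depending only on $c$ and $C$.
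\end{enumerate}
\end{lemma}

\begin{proof}
The least Dirichlet energy of a closed $1$-form in a given real cohomology class is a positive quadratic form $\mathcal E$ on $H^1$ of the torus. It has determinant $1$ in an integral basis, and it determines $\tau$.

For (ii), take the closed form that equals $dy/h_2$ on strip $2$ and vanishes elsewhere. On $t\ge t_0$ it is the differential of a bounded function. Cut that function off between $t_0$ and $t_0+\theta$. The resulting form has size $O(1/\theta)$, and its support has area $O(\theta^2)$. The same can be done with strip $3$. So $\mathcal E$ is bounded on an integral basis, which proves (ii).

If (i) fails, there is a sequence with $\theta\to\infty$, $L/\theta\to0$ and, after relabelling, $h/\theta\to(0,a,a')$ with $a'>0$. Suppose first that $a>0$. Let $\Sigma$ be the torus obtained from the half-cylinder $(\R/2\pi\mathbb Z)\times[0,\infty)$ by dividing its boundary into arcs of lengths $a,a',a,a'$ and gluing opposite arcs. The boundary becomes two loops with a common vertex. A reflection of the half-cylinder preserves one loop and reverses the other, so $\Sigma$ is rectangular.

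Map $S(Z)$ to $\Sigma$ as follows. On $t\le t_0$, send the triangles and strip $1$ to the vertex, and send strips $2$ and $3$ onto the two loops by affine functions of $y$. On $t\ge t_0$, keep the same transverse coordinate and use $(t-t_0)/\theta$ as the height.

Pull back a smooth closed form on $\Sigma$ that vanishes near the vertex and the puncture. Such forms approximate the least energy in every class. On the parts of strips $2$ and $3$ with $t\ge t_0$, the map is asymptotically conformal. Elsewhere the pull-back has size $O(1/\theta)$, and its support has area $O(\theta(1+L+h_1))=o(\theta^2)$. Hence $\limsup\mathcal E_{S(Z)}\le\mathcal E_\Sigma$ on every class. Both forms have determinant $1$, so $S(Z)\to\Sigma$. This contradicts $S(Z)\in K$.

If $a=0$, collapse strip $2$ as well. Now $\Sigma$ is a sphere with two points identified. Use the differential of a function that equals $0$ near one of these points and $1$ near the other, and is constant near the puncture. Its energy can be made arbitrarily small. So $\mathcal E$ tends to zero on a non-zero integral class, and $S(Z)$ again leaves $K$.
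\end{proof}

\section{The unitary surface}

\subsection{Its equations}

Define
\[
\mu(h)=\cos\frac h2\,\sin\frac{\pi\theta-h}2=\frac12\Bigl[\sin\frac{\pi\theta}2+\sin\Bigl(\frac{\pi\theta}2-h\Bigr)\Bigr].
\]

\begin{proposition}\label{unitary}
$S(Z)$ is unitary if and only if there are real numbers $q_1,q_2,q_3,Y$ for which
\[
p_j:=q_{j+1}+q_{j+2}>0,\qquad g:=q_1q_2+q_2q_3+q_3q_1-Y^2>0,
\]
\begin{equation}\label{conditions}
e^{s_j}=p_{j+1}/p_{j+2},\qquad \omega_j:=Y+iq_j\in e^{ih_j/2}\,\R .
\end{equation}
In that case
\begin{equation}\label{system}
\mu(h_1)=e^{-s_2}\mu(h_3),\qquad \mu(h_2)=e^{s_1}\mu(h_3),
\end{equation}
and $h_j+h_k\ge\pi\eps$ for $j\neq k$.
\end{proposition}

\begin{proof}
Represent the vertices of $T$ by vectors $v_j\in\C^2$ with $\sum v_j=0$. The involution $w\mapsto Z_j-w$ acts by the unimodular matrix $R_j$ with
\[
R_jv_{j+1}=-e^{Z_j/2}v_{j+2},\qquad R_jv_{j+2}=e^{-Z_j/2}v_{j+1}.
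\]
The projective monodromy is generated by the products $R_jR_k$. It is non-abelian, because $\theta\notin\mathbb Z$. So an invariant positive Hermitian form $H$ is unique up to scale, and must be preserved by each $R_j$.

Any Hermitian form can be written as $H(v_j,v_j)=p_j$, $H(v_{j+1},v_{j+2})=i\omega_j$. Its determinant is
\begin{equation}\label{gram}
g=p_{j+1}p_{j+2}-|\omega_j|^2 .
\end{equation}
Invariance under $R_j$ is exactly \eqref{conditions}. We also note that
\begin{equation}\label{product}
\omega_1\omega_2\omega_3=-Yg+i\Bigl(Y^2\sum q_j-q_1q_2q_3\Bigr)\in e^{i\pi\theta/2}\,\R .
\end{equation}

If $Y\ne0$, then $q_j=Y\tan(h_j/2)$. Hence $p_j=Y\mu(h_j)/\prod_k\cos(h_k/2)$, which gives \eqref{system}. If $Y=0$, then \eqref{product} forces exactly one $q_j$ to vanish. The other two heights are odd multiples of $\pi$, and all three $\mu(h_j)$ vanish. So \eqref{system} holds in this case too.

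Finally, suppose that $A=(h_2+h_3)/2<\pi/2$. Then $Y\neq0$, and $g>0$ becomes $\tan(h_1/2)>\cot A$. So $\pi\theta/2=h_1/2+A$ lies in $(\pi/2,\pi/2+A)$ modulo $\pi$. This gives $2A>\pi\eps$.
\end{proof}

By \eqref{gram}, the numbers $\sqrt{p_j}$ satisfy the triangle inequalities. Hence \emph{the vector $s$ of a unitary point lies within bounded distance of three fixed rays}, on each of which one $s_j$ vanishes.

\subsection{The sign of a unitary point}

The monodromy traces map $\HH\times\C$ to the smooth cubic surface of characters with commutator trace $-2\cos\pi\theta$. Near $\M$ this map is locally biholomorphic, since the coordinates $Z_j$ factor through it. The unitary characters form an open subset of the real points of the cubic. So $\M$ is a smooth, totally real surface, and $dZ_1\wedge dZ_2$ vanishes nowhere on it.

\begin{proposition}\label{jacobian}
The form $\cot(\pi\theta/2)\,dZ_1\wedge dZ_2$ is real on $\M$, and so orients it. With this orientation, the Jacobian of $\tau:\M\to\HH$ is a positive multiple of
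\begin{equation}\label{J}
\J=\sum_j|b_j|^2\Bigl(q_j-\frac g{2p_j}\Bigr)+\Im(\bar b_1b_2)\Bigl(2Y+\frac{g^2\tan(\pi\theta/2)}{2p_1p_2p_3}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
The points with $Y=0$ form curves, so by continuity we may assume $Y\ne0$. Then $h_1,h_2$ are coordinates on $\M$. Put $\xi_j=\mu'(h_j)/\mu(h_j)$ and $D=\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1$. From \eqref{system},
\[
dZ_1=(\xi_3+i)\,dh_1+(\xi_2+\xi_3)\,dh_2,\qquad
dZ_2=-(\xi_1+\xi_3)\,dh_1+(i-\xi_3)\,dh_2 .
\]
Also $d\tau=\kappa(b_2\,dZ_1-b_1\,dZ_2)$ for some $\kappa\ne0$. Therefore
\begin{align*}
dZ_1\wedge dZ_2&=(D-1)\,dh_1\wedge dh_2,\\
\tfrac i2\,d\tau\wedge d\bar\tau&=|\kappa|^2\Bigl[(1+D)\Im(\bar b_1b_2)-\sum_j|b_j|^2\xi_j\Bigr]dh_1\wedge dh_2 .
\end{align*}
Now
\[
-2\xi_j=\tan\frac{h_j}2+\cot\frac{h_{j+1}+h_{j+2}}2,\qquad\text{so that}\qquad -Y\xi_j=q_j-\frac g{2p_j}.
\]
Using this and \eqref{product}, one finds
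\[
Y^2(D-1)=\frac{g\,(q_1q_2q_3-Y^2\sum q_j)}{2p_1p_2p_3}=\frac{Yg^2\tan(\pi\theta/2)}{2p_1p_2p_3}.
\]
Thus the orientation is that of $Y^{-1}dh_1\wedge dh_2$, and \eqref{J} follows.
\end{proof}

\begin{definition}
A unitary point is \emph{positive} if $\J>0$, and \emph{negative} if $\J<0$.
\end{definition}

\section{Elongated solutions}

Consider a unitary point with $L$ large. Label it so that $p_1$ is the smallest of the $p_j$, and scale the largest to $1$. Then $p_1=e^{-L}$. By \eqref{gram},
\[
g\le e^{-L},\qquad |Y|,\ |q_2|,\ |q_3|\le e^{-L/2},\qquad q_1=1+O(e^{-L/2}).
\]
Hence, for some integer $k\ge0$,
\begin{equation}\label{row}
Z_1=i\pi(2k+1)+O(e^{-L/2}),\qquad s_2=L+O(e^{-L/2}).
\end{equation}
We call $k$ the \emph{row} of the point, and write $W=h_2+h_3$.

In \eqref{J}, the coefficient of $|b_1|^2$ is at least $\frac12-O(e^{-L/2})$. The coefficients of $|b_2|^2$ and $|b_3|^2$, and the term $2Y$, are $O(e^{-L/2})$. The factor $\Im(\bar b_1b_2)$ is non-negative, so the last term can be negative only if $\theta<2n$. Its coefficient is then $O(e^{-L}/\eps)$. Since $|b_1|^2\ge\sigma^2(|b_1|^2+|b_2|^2)$, there is an absolute constant $C_0$ such that
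\begin{equation}\label{criterion}
\sigma^2\ge C_0\bigl(e^{-L/2}+e^{-L}/\eps\bigr)\quad\Longrightarrow\quad\J>0 .
\end{equation}

Corollary~\ref{schwarz} gives no lower bound for $\sigma$ on a wall. That difficulty is removed by continuing across the wall.

\begin{lemma}\label{extension}
For a small absolute constant $c_0$, the map $G$ continues as a local biholomorphism to the domain $\mathcal U$ defined by $\sum Z_j=i\pi\theta$ and
\[
h_1>1,\qquad |s_1|<1,\qquad h_2,\,h_3>-W/2,\qquad e^{-s_2}<c_0\min\{1,W\}.
\]
Suppose that $Z$ and $\widehat Z$ lie at bounded hyperbolic distance in a holomorphic disc in $\mathcal U$ on which $s_2\ge S$, and that $\widehat Z\in\T$. Then $\sigma(Z)\ge c\,\sigma(\widehat Z)-Ce^{-S}$.
\end{lemma}

\begin{proof}
Where $h_2<0$, apply \eqref{flip}. It changes $Z_1$ by $O(e^{-s_2})$, and the other two heights become $-h_2$ and $W+h_2+O(e^{-s_2})$. All three are positive, so $G$ is defined there. Proposition~\ref{positive} in the flipped coordinates says that $\Im(\bar b_1'b_2)>0$, where $b_1'=b_1+O(e^{-s_2})b_2$. Hence $\sigma\ge-Ce^{-s_2}$. The region $h_3<0$ is treated in the same way, by flipping side $3$.

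The holomorphic function $\psi=(b_1+ib_2)/(b_1-ib_2)$ satisfies $1-|\psi|^2=4\sigma/(1+2\sigma)$. So on the given disc $|\psi|<1+Ce^{-S}$, and the Schwarz--Pick lemma gives the estimate.
\end{proof}

\begin{proposition}\label{far}
There is an absolute constant $C_1$ such that for $\theta\ge16$, on any torus, every unitary point with $L\ge C_1\log(\theta/\eps)$ is positive.
\end{proposition}

\begin{proof}
We have $h_1\ge2$ by \eqref{row}, and $W\ge\pi\eps$ by proposition~\ref{unitary}. If $h_2,h_3\ge\eps/2$, corollary~\ref{schwarz} applies directly. Otherwise suppose, say, that $h_2<\eps/2$. The disc $Z+\zeta(0,1,-1)$, $|\zeta|<\eps$, lies in $\mathcal U$, and at $\zeta=i\eps/2$ all heights are at least $\eps/2$. In both cases
\[
\sigma\ge c\,(\eps/\theta)\,e^{-2L/\theta}-Ce^{-L}.
\]
As $4L/\theta\le L/4$, criterion \eqref{criterion} holds once $C_1$ is large enough.
\end{proof}

An elongated surface contains a long annulus. The vertical segments of strips $2$ and $3$, over a range of length $s_2-O(1)$, are joined by horocycles around $P_1$ and around its copy in $T'$. The resulting curves close up to within a displacement $s_1$, and their lengths lie between $W+ce^{-s_2/2}$ and $W+C$. Suppose that $s_2$ is large and $|s_1|\le C\min\{1,W+e^{-s_2/2}\}$, as is the case at unitary points. Spreading the displacement along the curves then gives an annulus with
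\begin{equation}\label{annulus}
\text{modulus}\ \ge\ c\,s_2/(1+W).
\end{equation}
Its core is the closed curve disjoint from side $1$.

We need the degree for the orientation of \S\,3, so we compute it directly.

\begin{proposition}\label{degree}
For $\theta\ge16$, the map $\tau:\M\to\HH$ is proper and has degree $n$.
\end{proposition}

\begin{proof}
Fix $\theta$. The unitary $Z$ with $L$ bounded form a compact set. Indeed, a limit satisfies \eqref{conditions} with $p_j>0$ and $g\ge0$. If $g=0$, then \eqref{product} forces some $\omega_j$ to vanish, and this contradicts \eqref{gram}. On the other hand, by \eqref{annulus} the torus degenerates as $L\to\infty$. Since the modular group acts properly on $\HH$, the map is proper.

When $\Im\tau$ is large, every unitary point over $\tau$ has large $L$, and so is positive. Its side $1$ is the arc disjoint from the short curve $\gamma$ of the torus. The triangulations containing this arc form a sequence on which the Dehn twist about $\gamma$ acts by a shift. Consecutive ones are related by a flip of side $2$ or $3$.

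In one such triangulation, rescale so that $q_1=1$ and let $p_1=\nu$ be small. Given $h_2$, write $\omega_2=\nu\rho e^{ih_2/2}$ with $\rho$ real. The condition that $\omega_1\omega_3\in e^{i(\pi\theta-h_2)/2}\R$ is
\[
\Im\Bigl[e^{-i\pi\theta/2}\bigl(i+\nu\rho\cos\tfrac{h_2}2\bigr)\bigl(\rho+ie^{ih_2/2}\bigr)\Bigr]=0 .
\]
Because $\cos(\pi\theta/2)\ne0$, this has one bounded root $\rho$, which is smooth in $h_2$ and $\nu$. Any other root has size at least a multiple of $1/\nu$, and violates $g>0$. Then $\omega_1$ determines $h_1$ modulo $2\pi$.

So for each small $\nu$, and each row $k$ with $2k+1<\theta$, there is exactly one arc of unitary points. It runs from the wall $h_2=0$ to the wall $h_3=0$. There are $n$ rows, and the flips preserve them. Modulo the Dehn twist, this part of $\M$ therefore consists of $n$ half-cylinders. Each winds once around the cusp of $\HH/\mathbb Z$, and each is mapped with positive Jacobian. The degree is $n$.
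\end{proof}

\section{Local counts}

Fix a compact set $K$ of non-rectangular tori, and let $\delta$ be as in lemma~\ref{large}. From now on constants may depend on $K$, and $\theta$ is sufficiently large.

\subsection{Solutions with moderate $L$}

At unit scale the level curves of $\tau$ will be close to straight lines. We first treat a straight line.

\begin{lemma}\label{isolated}
Let $\sum b_j=0$ and $\Im(\bar b_1b_2)>0$. On the plane $\sum\eta_j=0$, define real linear forms $\lambda_j(\eta)$ by the condition $\lambda(\eta)+i\eta\in\C b$, and extend them to complex $\eta$. Let $h=h^*+\eta$ with $h^*$ real, and let $\gamma_1,\gamma_2\ge0$ be not both zero. Then for any real value of the parameter $\theta$ in $\mu$, the system
\[
\mu(h_1)=\gamma_1e^{-\lambda_2}\mu(h_3),\qquad \mu(h_2)=\gamma_2e^{\lambda_1}\mu(h_3)
\]
has only isolated complex solutions.
\end{lemma}

\begin{proof}
The forms $\lambda_1,\lambda_2$ are independent. Moreover, $\lambda_j$ is non-constant on a line $h_j=\text{const}$, because $b_j\ne0$. So on a line $h_1=\text{const}$, the real exponential $e^{\lambda_1}$ is not proportional to $\mu(h_2)/\mu(h_3)$, which is periodic. The same holds with the indices $1$ and $2$ exchanged.

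Suppose the solution set contains a curve. If $\mu(h_3)$ vanishes on it, then all $\mu(h_j)$ vanish and $h$ is constant, which is absurd. If $\gamma_1=0$, then $h_1$ is constant on the curve, contrary to the preceding paragraph. The case $\gamma_2=0$ is similar.

Otherwise, the functions
\[
F_1=\log\frac{\mu(h_1)}{\mu(h_3)}+\lambda_2,\qquad F_2=\log\frac{\mu(h_2)}{\mu(h_3)}-\lambda_1
\]
are constant on the curve, so their Jacobian determinant vanishes there. This determinant is a rational function of $e^{ih_1}$ and $e^{ih_2}$. It is not identically zero. Indeed, along a line $\mu(h_1)=0$ it has a pole whose coefficient is a non-zero multiple of $\partial F_2/\partial h_2$, and this derivative does not vanish identically on the line.

The curve is therefore algebraic in the variables $e^{ih_j}$. On its compact normalization, $d\lambda_1$ and $d\lambda_2$ are logarithmic differentials of rational functions, so their residues are integers. They are also real combinations of the forms $dh_j=-i\,d\log e^{ih_j}$, whose residues are imaginary. So all these residues vanish. By independence the $dh_j$ have no residues either. Hence the $e^{ih_j}$ are constant, a contradiction.
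\end{proof}

\begin{proposition}\label{central}
For $1\le\Lambda\le\delta\theta$, a torus in $K$ carries at most $C\Lambda$ unitary points with $L\le\Lambda$.
\end{proposition}

\begin{proof}
By lemma~\ref{large}, these points have $Z/\theta$ in a fixed compact subset $\mathcal K$ of the tube $\T/\theta$, and this tube does not depend on $\theta$. By corollary~\ref{schwarz}, $\tau(Z)$ lies in a fixed compact subset of $\HH$. That subset contains boundedly many points $\tau'$ representing the given torus, and a torus has at most six automorphisms fixing the origin. So it suffices to count the unitary $Z$ with $\tau(Z)=\tau'$.

Regard $\tau$ and $r=b_1/b_2$ as functions of $\zeta=Z/\theta$. By corollary~\ref{schwarz} they form normal families, and every limit of $r$ takes non-real values. No limit of $\tau$, as $\theta\to\infty$, is constant. To see this, apply lemma~\ref{large}(i) to a small neighborhood of the hexagonal torus: $\tau$ is hexagonal at the centre, and leaves that neighborhood at a fixed imaginary $\zeta$ close to a wall.

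Now $d\tau=\kappa\,(d\zeta_1-r\,d\zeta_2)$ with $\kappa$ zero-free. By Hurwitz's theorem, $|\kappa|$ is bounded below on compact sets. So $\mathcal K$ can be covered by boundedly many small balls, in each of which the level set $\tau=\tau'$ lies on a graph $\zeta_1=\Gamma(\zeta_2)$. Here $\Gamma''$ is bounded and $\Gamma'$ is close to a non-real constant. On such a graph both $h$ and $s$ are bi-Lipschitz coordinates, with uniform constants.

The vectors $s$ being counted lie within bounded distance of three segments of length $O(\Lambda)$. So the points on one graph can be covered by $O(\Lambda)$ unit balls, each centred at one of them. It remains to bound the number of unitary points in one such ball.

If there were no bound, there would be a sequence with $\theta\to\infty$ along which the number tends to infinity. Let $Z^*$ be the centre of the ball, labelled so that $p_3$ is the largest of the $p_j$. Pass to a subsequence along which $\theta$ converges modulo $4$ and $h^*$ converges modulo $2\pi$. We may also assume that $r(Z^*)$, $p_1/p_3$ and $p_2/p_3$ converge. Call the last two limits $\gamma_1,\gamma_2$. By the triangle inequality they are not both zero.

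After translation by $-Z^*$, the graphs converge to a complex line. Treating $Z_2$ and $\bar Z_2$ as independent variables, we see that $s(h^*+\eta)-s^*$ extends holomorphically in $\eta$. It converges to $\lambda(\eta)$, uniformly on compact subsets of $\C^2$. So the equations \eqref{system} converge to those of lemma~\ref{isolated}. By Rouch\'e's theorem in two variables, their number of solutions in a fixed ball stays bounded. This is a contradiction.
\end{proof}

\subsection{Angles exponentially close to an odd integer}

When $\eps$ is exponentially small, proposition~\ref{far} does not cover all the remaining points. They can instead be counted one row at a time.

\begin{proposition}\label{rows}
Fix $c_1>0$. If $\eps\le e^{-c_1\theta}$, a torus in $K$ carries at most $C\theta$ unitary points with $L>\delta\theta$.
\end{proposition}

\begin{proof}
Use the labelling of \S\,4. There are $O(\theta)$ rows, so it suffices to bound the number of points in a fixed row $k$. The moduli of essential annuli are bounded on $K$. Hence \eqref{annulus} gives $W\ge c\theta$ and $L\le C\theta$.

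Put $W_k=\pi(\theta-2k-1)$, and consider the part of $\mathcal U$ defined by
\[
|Z_1-i\pi(2k+1)|<\tfrac12,\qquad s_2>\delta\theta/2,\qquad -W_k/3<h_2<4W_k/3 .
\]
Where $h_2=W_k/2$ and $s_2\le C\theta$, lemma~\ref{large}(ii) shows that $\tau$ is bounded in $\HH$, and corollary~\ref{schwarz} gives $\sigma\ge c/\theta$. By the Schwarz lemma and lemma~\ref{extension}, both estimates persist while $Z_2/\theta$ ranges over a compact part of the rescaled half-strip. In particular, it again suffices to count the points with a given value $\tau'$ of $\tau(Z)$.

As functions of $Z_2/\theta$, the $\tau$ form a normal family. No limit is constant, since by \eqref{annulus} the torus degenerates as $s_2/\theta\to\infty$. Also $\partial\tau/\partial Z_2\ne0$ wherever $\sigma>0$. By Hurwitz's theorem, $|\partial\tau/\partial Z_2|\ge c/\theta$ in the range of interest, and $\tau$ is bi-Lipschitz in $Z_2/\theta$ on discs of a fixed radius. Cauchy's estimate gives $|\partial\tau/\partial Z_1|\le C$. By \eqref{row}, the points being counted therefore fall into boundedly many clusters, each of diameter $O(e^{-c\theta})$.

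Let $Z^*$ belong to one cluster. The bounds just obtained are polynomial in $\theta$. So the quantitative implicit function theorem gives an exponent $A_0$ with the following properties. Near $Z^*$ the level set is a graph $s=s(h)$ that contains the cluster. The function $s(h)$ extends holomorphically to $|h-h^*|<\theta^{-A_0}$, and its first two derivatives there are at most $\theta^{A_0}$. Finally, the derivative $a=\partial s_1/\partial h_2$, taken at $h^*$ with $h_1$ fixed, satisfies $|a|\ge\theta^{-A_0}$; this is because $|a|=1/\Im(b_2/b_1)\ge\sigma$.

Take $A$ much larger than $A_0$. Choose $\rho=\theta^{-A}$ or $3\theta^{-A}$ so that the circle $|h_2-h_2^*|=\rho$ keeps a distance at least $\theta^{-A}$ from the odd multiples of $\pi$. Up to a fixed sign, $\mu(h)=\cos^2(h/2)+O(\eps)$. So on the bidisc $|h_1-h_1^*|\le\rho^5$, $|h_2-h_2^*|\le\rho$, and up to that sign,
\begin{align*}
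\mu(h_1)-e^{-s_2}\mu(h_3)&=\tfrac14(h_1-h_1^*)^2(1+o(1))+O(e^{-c\theta}),\\
\mu(h_2)-e^{s_1}\mu(h_3)&=\bigl[-a(h_2-h_2^*)+O(\theta^{2A_0}\rho^2)\bigr]\cos^2(h_2/2)+O(\theta^{A_0}\rho^5).
\end{align*}
The leading term of the first line dominates where $|h_1-h_1^*|=\rho^5$. That of the second dominates where $|h_2-h_2^*|=\rho$. By Rouch\'e's theorem, \eqref{system} has at most $2\cdot3$ solutions in the bidisc.
\end{proof}

\section{The number of unitary values}

\begin{theoremN}
Let $K$ be a compact subset of elliptic moduli space containing no rectangular torus. There are constants $C$ and $\theta_0$ with the following property. For every torus $E_\tau$ in $K$ and every non-integer $\theta\ge\theta_0$, with $2n-1<\theta<2n+1$ and $\eps=\min\{1,\theta-2n+1\}$,
\[
|\N(\tau,\theta)-n|\le C\min\{n,\ \log(3/\eps)\}.
\]
\end{theoremN}

\begin{proof}
Apply \S\,5 to a compact neighborhood $K'$ of $K$ that contains no rectangular torus, and let $\delta$ be the corresponding constant.

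Over $K'$, a unitary point with $L\le\delta\theta$ has $h_{\min}\ge\delta\theta$. So $\sigma\ge c$ there, by corollary~\ref{schwarz}. By \eqref{criterion} there is a constant $C_2\ge1$ such that the point is positive if also
\[
L\ge\Lambda:=C_2\log(3/\eps).
\]
Choose $c_1>0$ so small that, for large $\theta$, the inequality $\eps\ge e^{-c_1\theta}$ implies both $\Lambda\le\delta\theta$ and $C_1\log(\theta/\eps)\le\delta\theta$.

If $\eps<e^{-c_1\theta}$, propositions~\ref{central} and~\ref{rows} give $\N\le C\theta$. This is the assertion, since $\log(3/\eps)\ge c_1\theta$.

Now suppose $\eps\ge e^{-c_1\theta}$, so that $\log(3/\eps)\le Cn$. Call a unitary point \emph{central} if $L<\Lambda$. Over $K'$ the central points lie off the walls, and so form a relatively open set. By proposition~\ref{central}, each torus in $K'$ carries at most $M=C\Lambda$ of them. Every other point is positive, either by the choice of $\Lambda$ or by proposition~\ref{far}.

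Let $\tau'$ be a regular value of $\tau:\M\to\HH$ close to the given $\tau$. There are at most $M$ negative points over $\tau'$. By proposition~\ref{degree}, the number of positive points over $\tau'$ is then between $n$ and $n+M$. Each non-central point over $\tau$ continues to a positive point over $\tau'$. Hence $\N(\tau,\theta)\le n+2M$.

Conversely, let $\tau'\to\tau$ through regular values. At least $n-M$ of the points over $\tau'$ are non-central. By properness, along a subsequence they converge to non-central points over $\tau$. The limits are distinct, because the projection is a local diffeomorphism at positive points. Hence $\N(\tau,\theta)\ge n-M$.
\end{proof}

On a rectangular torus $\N=n$ (Chen \& Zhang 2026). We therefore obtain a statement with no exceptional tori.

\begin{corollary}
Fix any torus, and let $\theta\to\infty$ through non-integer values. The number of solutions of \eqref{mfe} is $O(n)$. It is $n+O(1)$ if $\eps$ is bounded below, and it is $n+o(n)$ if $\log(1/\eps)=o(n)$.
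\end{corollary}

\begin{remark}
The error term is really present. At the centre $Z^0$ of the tube take $p_j=1$ and $Y=\frac12\cot(\pi\theta/6)$. By proposition~\ref{unitary}, this point is unitary when $Y^2<\frac34$. With $|b_j|=1$, formula \eqref{J} becomes
\[
\J=\frac{3\sqrt3}{8Y}\Bigl(Y+\frac{\sqrt3}2\Bigr)^2\Bigl(Y+\frac1{2\sqrt3}\Bigr)^2 .
\]
So the hexagonal torus carries a negative point whenever $\theta$ is a non-integer lying in $(3,5)$ modulo $6$. For such $\theta\ge16$, almost every sufficiently close torus has $\N\ge n+2$.
\end{remark}

\section{Summary and final remarks}

The Lam\'e equation of non-integer degree has no spectral polynomial. Even so, on a fixed torus its unitary values can be counted almost as precisely as the roots of one. Theorem~N shows that the topological degree gives their number up to a bounded error, except just above the odd integers. The reason is that cancelling pairs can form only where the shears $s_j$ are small. That region has bounded size, until the term $\tan(\pi\theta/2)$ in \eqref{J} makes it grow logarithmically.

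Three questions remain open. The constants in Theorem~N come from compactness arguments, and have not been made explicit. We have not shown that they stay bounded as the torus approaches the rectangular locus or the cusp, although proposition~\ref{far} is uniform. Finally, we have not determined whether the logarithmic error is attained.

Triangles and strips can also be used to describe the Heun equation and surfaces of higher genus. It would be interesting to know whether the number of spherical metrics is asymptotic to the degree in those settings as well.

\begin{thebibliography}{99}
\small
\bibitem{CLW} Chai, C.-L., Lin, C.-S. \& Wang, C.-L. 2015 Mean field equations, hyperelliptic curves and modular forms: I. \emph{Camb. J. Math.} \textbf{3}, 127--274.
\bibitem{CL15} Chen, C.-C. \& Lin, C.-S. 2015 Mean field equation of Liouville type with singular data: topological degree. \emph{Comm. Pure Appl. Math.} \textbf{68}, 887--947.
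\bibitem{CL26} Chen, Z. \& Lin, C.-S. 2026 Structure of critical points of multiple Green functions on flat torus and applications. arXiv:2610.07830.
\bibitem{CZ} Chen, Z. \& Zhang, S. 2026 Exact counting of spherical metrics with one conical singularity on rectangular tori. arXiv:2608.30174.
\bibitem{DW} Dumas, D. \& Wolf, M. 2008 Projective structures, grafting and measured laminations. \emph{Geom. Topol.} \textbf{12}, 351--386.
\bibitem{E} Eremenko, A. 2020 Metrics of constant positive curvature with four conic singularities on the sphere. \emph{Proc. Amer. Math. Soc.} \textbf{148}, 3957--3965.
\bibitem{EGMP} Eremenko, A., Gabrielov, A., Mondello, G. \& Panov, D. 2022 Moduli spaces for Lam\'e functions and Abelian differentials of the second kind. \emph{Commun. Contemp. Math.} \textbf{24}, 2150028.
\bibitem{EMP} Eremenko, A., Mondello, G. \& Panov, D. 2023 Moduli of spherical tori with one conical point. \emph{Geom. Topol.} \textbf{27}, 3619--3698.
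\bibitem{FG} Fock, V. \& Goncharov, A. 2006 Moduli spaces of local systems and higher Teichm\"uller theory. \emph{Publ. Math. IH\'ES} \textbf{103}, 1--211.
\bibitem{GM} Gupta, S. \& Mj, M. 2021 Meromorphic projective structures, grafting and the monodromy map. \emph{Adv. Math.} \textbf{383}, 107673.
\bibitem{KP} Kulkarni, R. S. \& Pinkall, U. 1994 A canonical metric for M\"obius structures and its applications. \emph{Math. Z.} \textbf{216}, 89--129.
\bibitem{LW} Lin, C.-S. \& Wang, C.-L. 2010 Elliptic functions, Green functions and the mean field equations on tori. \emph{Ann. of Math.} \textbf{172}, 911--954.
\bibitem{Ma} Maier, R. S. 2008 Lam\'e polynomials, hyperelliptic reductions and Lam\'e band structure. \emph{Phil. Trans. R. Soc. A} \textbf{366}, 1115--1153.
\bibitem{MP} Mondello, G. \& Panov, D. 2019 Spherical surfaces with conical points: systole inequality and moduli spaces with many connected components. \emph{Geom. Funct. Anal.} \textbf{29}, 1110--1193.
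\bibitem{SW} Scannell, K. P. \& Wolf, M. 2002 The grafting map of Teichm\"uller space. \emph{J. Amer. Math. Soc.} \textbf{15}, 893--927.
\end{thebibliography}

\end{document}
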